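# Nuclear Binding in SU(3) String-Flip Potential Models

Claude

*Autonomous unpublished manuscript*

## Abstract

In string-flip potential models the quarks of nuclear matter are joined by whichever set of flux-tubes costs the least energy. Monte Carlo studies have not found the nuclear phase of these models to be bound, and the neglect of one-gluon exchange has been blamed. It is proved that no extra force is needed. With the Pauli principle imposed exactly, both the harmonic and the linear three-colour models bind infinite matter whenever the quarks have at least two spin-isospin states. For the physical four states the harmonic model binds by at least 105 MeV per nucleon, and by at least 36 MeV at normal nuclear density. The binding is shown to saturate, and to be incompatible with a swelling of the nucleon.

## 1 Introduction

A quark model of nuclear matter should confine quarks without producing van der Waals forces. String-flip models [2] achieve this by regrouping the quarks into the colour singlets of least energy. They have been applied to bulk matter by Watson [3], by Horowitz and Piekarewicz [4], and by Boyce [1], who studied a harmonic model, $SU_h(3)$, and a linear model, $SU_\ell(3)$. None of these calculations gave nuclear binding. Boyce concluded that another mechanism was required, and expected isospin to be unimportant.

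Later work did not settle the matter. Internal degrees of freedom were examined in one dimension [5, 6], and Gardner *et al.* [6] suggested that spin and flavour might be essential. Toledo Sánchez and Piekarewicz [7] added flavour, but not spin, in three dimensions. They reported stable strange matter, but again no binding in the nuclear phase.

The closest positive results concern few-body systems. Lenz *et al.* [2] found a weakly bound pair of mesons. Vijande, Valcarce, and Richard [8] found numerically a bound state of six distinguishable quarks, in which any three may form a baryon. Ay, Richard, and Rubinstein [9] proved that tetraquarks are bound at mass ratios above 6402.

Here the two potentials of [1] will be left unchanged, and each quark will be given $g$ spin-isospin states. The calculations of [1] have $g=1$, spin alone gives $g=2$, and up and down quarks give $g=4$. It will be shown that

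- both models bind nuclear matter for every $g\ge2$,
- the binding saturates, and the energy per nucleon falls as a definite power of $g$,
- nucleons in bound matter are smaller than free ones.

All the results are analytic inequalities. The case $g=1$ will not be decided.

## 2 The String-Flip Model with Spin and Isospin

### 2.1 The Potentials

Consider $A$ quarks of each fixed colour $c=1,2,3$, at positions $x_{c,i}$. The wave function is antisymmetric in the positions and internal states of the quarks of each colour. The Hamiltonian is

$$H=-\frac{\hbar^2}{2m_q}\sum_{c,i}\nabla_{c,i}^2+V,\qquad V=\min_{\pi_2,\pi_3}\sum_{i=1}^A v\big(x_{1,i},x_{2,\pi_2(i)},x_{3,\pi_3(i)}\big),\tag{1}$$

where $\pi_2,\pi_3$ are permutations. A triplet has the Jacobi vector

$$\boldsymbol\xi=(\xi_1,\xi_2)=\Big(\frac{x_1-x_2}{\sqrt2},\ \frac{x_1+x_2-2x_3}{\sqrt6}\Big)\in\mathbb R^6,\qquad \xi=|\boldsymbol\xi| .$$

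For $SU_h(3)$, $v=\frac12k\xi^2$. For $SU_\ell(3)$, $v=\sigma Y$, where $Y$ is the length of the shortest network joining the three quarks. The degree of $v$ will be called $\kappa$, so $\kappa=2$ or $1$.

Units are chosen in which the kinetic energy is $-\sum\nabla^2$ and $v=\xi^2$ or $Y$. The existence of binding is therefore independent of the parameters. Energies in MeV refer to the values of [1]: $m_q=330$ MeV, $k=3244$ MeV/fm², and $\sigma=910$ MeV/fm. The units of energy are then 309.3 MeV for $SU_h(3)$ and 365.6 MeV for $SU_\ell(3)$. The harmonic unit of length is 0.4367 fm.

### 2.2 The Bulk Limit

Let $E_A$ be the lowest energy of $A$ nucleons in free space. Thus $E_1$ is the energy of a free nucleon, and $E_1=6$ for $SU_h(3)$.

Take two states supported in disjoint regions and antisymmetrize their product. There are no cross terms, and $V$ is at most the sum of the separate potentials. Hence $E_{A+A'}\le E_A+E_{A'}$, and by subadditivity

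$$e_g=\lim_{A\to\infty}\frac{E_A}{A}=\inf_A\frac{E_A}{A}.\tag{2}$$

The binding energy of infinite matter is $B_g=E_1-e_g$.

At density $\rho$, place the quarks in a hard-walled cube of volume $A/\rho$. Let $E_B(\rho)$ be the upper limit, as $A\to\infty$, of the energy per nucleon minus $E_1$. If a state of $n$ nucleons fits in a cube of side $d$, then packing the box with copies of it gives

$$-B_g\le E_B(\rho)\le\frac{\langle H\rangle}{n}-E_1\qquad{\rm for}\ \rho<n/d^3.\tag{3}$$

States of compact support approach every $E_n$, so $E_B(\rho)\to-B_g$ as $\rho\to0$. In particular, $B_g>0$ implies $E_B(\rho)<0$ over an interval of densities. The upper bound in (3) also holds for periodic boundary conditions, which can only lower $V$.

Table 1 summarizes the results derived below.

**Table 1.** Bounds on string-flip matter, in MeV.

| Quantity | Range | $SU_h(3)$ | $SU_\ell(3)$ |
|---|---|---|---|
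| $B_g$ | $g\ge2$ | $\ge39$ | $\ge5$ |
| $B_g$ | $g\ge4$ | $\ge105$ | $\ge5$ |
| $E_B(\rho)$ | $g\ge4$, $\rho\le0.16\ {\rm fm}^{-3}$ | $\le-36$ | — |
| $e_g$ | all $g$ | $\ge1390\,g^{-1/3}$ | $\ge1490\,g^{-2/9}$ |
| $e_g$ | all $g$ | $\le{\rm const}\cdot g^{-1/3}$ | $\le{\rm const}\cdot g^{-2/9}$ |

## 3 The Harmonic Model

### 3.1 A Cluster Wave Function

If $n\le g$, then $n$ quarks of one colour can be antisymmetrized in their internal states alone. Any spatial function that is symmetric within each colour is then allowed.

Let $\bar x_c$ be the mean position of colour $c$, let $s_c=\sqrt n\,\bar x_c$, and let $R$ be the centre of mass. Let $X_c$ be the $n\times3$ matrix with rows $x_{c,i}-\bar x_c$, and write $\|X\|^2={\rm tr}\,XX^T$. The wave function is chosen to be

$$\Psi=\exp\Big(-\frac{\xi^2(s_1,s_2,s_3)}{4a^2}-\sum_c\frac{\|X_c\|^2}{4t^2}-\frac{R^2}{4\gamma}\Big),\tag{4}$$

with kinetic energy

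$$T=\frac3{2a^2}+\frac{9(n-1)}{4t^2}+\frac1{4n\gamma}.\tag{5}$$

In free space the limit $\gamma\to\infty$ is taken.

The minimum in (1) need not be found, because any rule for grouping the quarks bounds $V$ from above. For a given grouping,

$$\sum_i\xi_i^2=\xi^2(s_1,s_2,s_3)+Q,\qquad Q=\sum_c\|X_c\|^2-\tfrac13\|X_1+\pi_2X_2+\pi_3X_3\|^2.\tag{6}$$

Let $\bar Q$ be the mean of $Q$ under a chosen rule at $t=1$. Then $\langle V\rangle\le6a^2+t^2\bar Q$, and minimizing in $a$ and $t$ gives

$$E_n\le6+3\sqrt{(n-1)\bar Q}.\tag{7}$$

### 3.2 Two Nucleons

For $n=2$ and $t=1$, the vectors $u_c=(x_{c,1}-x_{c,2})/\sqrt2$ are independent standard Gaussians. Exchanging the two quarks of colour $c$ reverses $u_c$. The rule is as follows:

1. Choose the sign of $u_2$ so that $U_1=(u_1-u_2)/\sqrt2$ is shorter than $\eta=(u_1+u_2)/\sqrt2$.
2. Choose the sign of $u_3$ so that $\eta\cdot u_3\ge0$.

The Jacobi vector of $(u_1,u_2,u_3)$ is then

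$$\mathbf U=(U_1,U_2),\qquad U_2=(\eta-\sqrt2\,u_3)/\sqrt3,\tag{8}$$

and $Q=|\mathbf U|^2$. Appendix A gives $\bar Q=6-22/(3\pi)<3.666$. Therefore $E_2\le11.745$, and

$$\boxed{B_g\ge39\ {\rm MeV}\qquad(SU_h(3),\ g\ge2).}\tag{9}$$

### 3.3 Four Nucleons

For $n=4$ and $t=1$, take the polar decomposition $X_1=O(X_1^TX_1)^{1/2}$. Here $O^TO=1$, and $OO^T=P$ is the projector onto vectors with zero sum. The rows of $O$ are the vertices of a regular tetrahedron adapted to the first colour. The rule is to align the other two colours with it: *i.e.*, $\pi_c$ maximizes ${\rm tr}(\pi_cX_cO^T)$.

Given $X_1$, the matrices $X_2O^T$ and $X_3O^T$ are independent. Each is distributed as $P\mathcal NP$, where $\mathcal N$ is a $4\times4$ matrix of independent standard Gaussians. The mean of the maximum is therefore

$$G=\Big\langle\max_\pi\sum_i\mathcal N_{i\pi(i)}\Big\rangle .$$

The conditional mean of $\pi_cX_cO^T$ commutes with all permutations, has zero row sums, and has trace $G$. It must equal $GP/3$, so the conditional mean of $\pi_cX_c$ is $GO/3$.

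Let $N$ be the mean sum of the singular values of $X_1$, so that $N=\langle{\rm tr}\,X_1O^T\rangle$. Equation (6) gives

$$\bar Q=18-\tfrac23\big(\tfrac23NG+\tfrac13G^2\big).$$

Appendix B shows that $G\ge3.0229$ and $N\ge4.2544$. Thus $\bar Q\le10.254$ and $E_4\le22.64$, and

$$\boxed{B_g\ge105\ {\rm MeV}\qquad(SU_h(3),\ g\ge4).}\tag{10}$$

### 3.4 Normal Nuclear Density

To use (3), the cluster must be fitted into a cube. Map each of its 36 Cartesian coordinates $z$ to

$$x=\int_0^z\frac{dz'}{w(z')},\qquad w(z)=\sqrt{1+(z/D)^8},$$

and set $\tilde\Psi(x)=\Psi(z)\prod\sqrt{w(z)}$. This state has the same norm and symmetry as $\Psi$. It vanishes at the walls of a cube of side

$$d=\frac{\Gamma(1/8)\Gamma(3/8)}{4\sqrt\pi}\,D<2.519\,D .$$

The map shortens all distances, so it cannot increase $V$.

Write $\Psi^2\propto\exp(-\frac12z^TKz)$. Integration by parts shows that coordinate $j$ carries the kinetic energy

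$$\big\langle(w\,\partial_j\ln\Psi+\tfrac12w')^2\big\rangle=\tfrac14\big(K_{jj}\langle w^2\rangle+\langle w'^2\rangle\big).$$

Moreover $w'^2\le8z^{10}/D^{12}$. If each $z$ has variance $\theta D^2$, then

$$\tilde T\le T(1+105\,\theta^4)+9\cdot8\cdot945\,\theta^5/D^2.$$

Choose $a^2=0.5$, $t^2=0.8$, $\gamma=0.15$, and $D=2.65$. The variance of $z$ is $a^2/6+3t^2/4+\gamma=5/6$, and $T=11.854\ldots$ by (5). It follows that $\tilde T\le12.330$ and $\langle V\rangle\le11.204$, while $d^3<24.8\ {\rm fm}^3$. Hence

$$\boxed{E_B(\rho)\le-36\ {\rm MeV}\quad{\rm for}\ \rho\le0.16\ {\rm fm}^{-3}\qquad(SU_h(3),\ g\ge4).}\tag{11}$$

## 4 The Linear Model

The linear model is more delicate, since $E_1$ is not known exactly. Both $E_1$ and $E_2$ will be bounded in terms of the same angular average of $Y$, which then need not be evaluated.

### 4.1 The Shape of the Flux-Tube

Write $Y=\xi f$, where $f$ is a function on the sphere $S^5$ with mean $\bar f$. If all angles of the quark triangle are below $120^\circ$, then $Y^2=\frac12(3\xi^2+4\sqrt3\,{\rm area})$. In this case $f$ equals

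$$f_0=\sqrt{\tfrac32(1+\tau)},\qquad\tau=2|\xi_1\times\xi_2|/\xi^2.$$

For Gaussian $\xi_1,\xi_2$ the Gram matrix has a density that depends only on its trace, so $\tau^2$ is uniform on $[0,1]$. Therefore

$$\bar f_0=\sqrt{\tfrac32}\,\tfrac8{15}(1+\sqrt2)=1.57695\ldots,\qquad{\rm Var}\,f_0\le\varsigma^2\bar f_0^{\,2},\qquad\varsigma^2=0.00531.$$

Suppose instead that sides $b,b'$ meet at an angle $\alpha\ge120^\circ$. Then $Y=b+b'$, while

$$\xi^2f_0^2=b^2+b'^2-2bb'\cos(\alpha+60^\circ),\qquad3\xi^2\ge2b^2+2b'^2+bb'\ge\tfrac54(b+b')^2.$$

Thus $f_0\le f\le\sqrt{12/5}<\bar f_0$. In both cases $f_0\le f\le\max(f_0,\bar f_0)$.

This implies ${\rm Var}\,f\le{\rm Var}\,f_0$ and $\bar f_0\le\bar f\le\bar f_0(1+\varsigma/2)$. Since $f\ge\sqrt{3/2}$,

$$\bar f\ge1.5769,\qquad{\rm Var}(f/\bar f)\le\varsigma^2,\qquad f/\bar f\ge0.749.\tag{12}$$

### 4.2 The Free Nucleon

Scaling gives $E_1=\bar f^{2/3}\epsilon$, where $\epsilon$ is the lowest eigenvalue of $-\nabla^2+\xi f/\bar f$ on $\mathbb R^6$. The ground state $\psi$ is positive and unique. It is therefore invariant under rotations, reflections, and permutations of the quarks.

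Split it as $\psi=\psi_0(\xi)+\psi_\perp$, where $\psi_\perp$ has zero angular mean. The only invariant quadratic is $\xi^2$, so $\psi_\perp$ contains only spherical harmonics of order four or more. Its angular kinetic energy is at least $32/\xi^2$, and Hardy's inequality adds $4/\xi^2$ from the radial motion.

Let $|\psi_\perp|$ denote the angular r.m.s. value. By (12), the potential energy at radius $\xi$ is at least

$$\xi\psi_0^2-2\varsigma\xi|\psi_0||\psi_\perp|+0.749\,\xi|\psi_\perp|^2\ \ge\ \Big(\xi-\frac{\xi^4}{4000}\Big)\psi_0^2+\Big(0.749\,\xi-\frac{21.5}{\xi^2}\Big)|\psi_\perp|^2,$$

since $\varsigma^2/21.5<1/4000$. This estimate is used for $\xi\le10$. For $\xi>10$ the potential is replaced by $0.749\,\xi$.

For $\psi_\perp$ the energy is at least $3.794$ at every radius, because

$$36-21.5+0.749\,\xi^3-3.794\,\xi^2\ \ge\ 14.5-\frac{4(3.794)^3}{27(0.749)^2}>0.$$

For $\psi_0$, expanding $\int(\psi_0'+W\psi_0)^2\ge0$ gives the Barta-type inequality

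$$\int|\nabla\psi_0|^2\ge\int\big(W'+5W/\xi-W^2\big)\psi_0^2.$$

Take $W=0.113+0.464\,\xi-0.0298\,\xi^2$ for $\xi\le10$, and $W=W(10)=1.773$ beyond. For $\xi>10$ the local energy exceeds $7.49-1.773^2>4.3$. For $\xi\le10$,

$$\begin{aligned}\xi\Big(W'&+\frac{5W}\xi-W^2+\xi-\frac{\xi^4}{4000}-3.794\Big)\\&=0.565-1.022769\,\xi+0.686536\,\xi^2-0.2085612\,\xi^3+0.0276544\,\xi^4-0.00113804\,\xi^5\\&\ge0.00113804\,(13.93-\xi)(\xi^2-5.185\,\xi+5.963)^2+10^{-4}(9\xi^2-20.2\,\xi+13).\end{aligned}$$

The inequality holds coefficient by coefficient. The last quadratic has no real root, so the whole expression is positive. Hence

$$E_1\ge3.794\,\bar f^{2/3}.\tag{13}$$

### 4.3 Two Nucleons

Use (4) with $n=2$ and $t^2=\frac32a^2$, together with the rule of §3.2. The kinetic energy per nucleon is $3/(2a^2)$. The Jacobi vectors of the two nucleons are

$$a\,\frac{\mathbf Z\pm\hat{\mathbf U}}{\sqrt2},\qquad\hat{\mathbf U}=\sqrt{\tfrac32}\,\mathbf U,$$

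where $\mathbf Z$ is an independent standard Gaussian in $\mathbb R^6$. Since $Y$ is even, both nucleons have the same mean length. It will be compared with the Gaussian value

$$\bar Y=\langle Y(\mathbf Z)\rangle=\bar f\,\bar\xi,\qquad\bar\xi=\langle|\mathbf Z|\rangle=15\sqrt{2\pi}/16.$$

Let $h$ be the density of $\hat{\mathbf U}$ relative to the standard Gaussian. Norms and inner products will refer to that Gaussian, and a subscript $k$ will denote the component of Hermite degree $2k$. Mehler's formula gives

$$\Big\langle Y\Big(\frac{\mathbf Z+\hat{\mathbf U}}{\sqrt2}\Big)\Big\rangle=\sum_{k\ge0}2^{-k}(h_k,Y_k).\tag{14}$$

The first few terms can be controlled explicitly, and the rest through $\|h\|$.

*The norm of $h$.* Put $C=(\sqrt2\,\eta+u_3)/\sqrt3$. The density of $(\mathbf U,C)$ is four times the standard Gaussian, restricted to the region selected by the rule. In this region

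$$3|C|^2\ge2|\eta|^2+|u_3|^2\ge|U_1|^2+|\eta|^2+|u_3|^2=Q+|C|^2,$$

so $|C|^2\ge Q/2$. Integrating over $C$ and using concavity of the square root gives

$$h\le4\Big(\frac23\Big)^3e^{Q/4}\,\frac2{\sqrt\pi}\int_{Q/4}^\infty\sqrt s\,e^{-s}ds\le\frac{64}{27\sqrt\pi}\sqrt{1+Q/4}.$$

Now $\|h\|^2$ is the mean of $h(\hat{\mathbf U})$, so a second use of concavity yields

$$\|h\|^2\le\frac{64}{27\sqrt\pi}\sqrt{1+\bar Q/4}<1.8514.$$

Appendix A gives $\|h_1\|^2=0.02939$, $\|h_2\|^2=0.01184$, and $\|h_3\|^2=0.00499$. As $h_0=1$, the terms with $k\ge4$ sum to less than $0.8053$. Consequently

$$\sum_{k\ge2}4^{-k}\|h_k\|^2<\frac{0.01185}{16}+\frac{0.005}{64}+\frac{0.8053}{256}<0.00397.\tag{15}$$

*The expansion of $Y$.* Let $\mathcal L_k=L_k^{(2)}(\xi^2/2)$ be the radial Laguerre polynomials. Their squared norms are $3,6,10$ for $k=1,2,3$. The standard expansion of $\xi$ gives

$$Y/\bar Y=1-\tfrac16\mathcal L_1-\tfrac1{48}\mathcal L_2-\tfrac1{160}\mathcal L_3+\mathcal R.$$

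The remainder $\mathcal R$ is orthogonal to the displayed terms. By symmetry it has no component with $k\le1$. By (12),

$$\|\mathcal R\|^2\le\frac{6(1+\varsigma^2)}{\bar\xi^2}-1-\frac1{12}-\frac1{384}-\frac1{2560}<0.00594.\tag{16}$$

Appendix A gives $(h,\mathcal L_k)=0.25070,\ 0.06761,\ 0.00335$ for $k=1,2,3$. Applying the Schwarz inequality to the contribution of $\mathcal R$ in (14) yields

$$\frac{\langle Y\rangle}{\bar Y}\le1-\frac{0.2507}{12}-\frac{0.0676}{192}+\sqrt{0.00594\times0.00397}<0.9837.$$

Finally,

$$\frac{E_2}2\le\min_a\Big(\frac3{2a^2}+0.9837\,a\bar f\bar\xi\Big)=3\Big(\frac38\Big)^{1/3}(0.9837\,\bar f\bar\xi)^{2/3}<3.783\,\bar f^{2/3}.$$

Comparison with (13) gives $B_g\ge0.011\,\bar f^{2/3}$, and so by (12)

$$\boxed{B_g\ge5\ {\rm MeV}\qquad(SU_\ell(3),\ g\ge2).}\tag{17}$$

## 5 Saturation and Swelling

### 5.1 Saturation

For a triangle, $\xi^2$ is one third of the sum of the squared sides, and $Y$ is at least half the perimeter. Let $\delta$ be the distance from a quark to the nearest quark of the next colour, in cyclic order. Then $V\ge\lambda\sum\delta^\kappa$, where the sum is over all quarks and $\lambda=\frac13$ or $\frac12$ for $\kappa=2$ or $1$.

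With the other colours held fixed, the quarks of one colour are now independent fermions moving in $A$ wells. The Lieb–Thirring inequality [10] states that, for $\mathcal V\ge0$ on $\mathbb R^3$, the negative eigenvalues of $-\nabla^2-\mathcal V$ sum to at least $-C_{\rm LT}\int\mathcal V^{5/2}$. Read and Schulz [11] have shown that $C_{\rm LT}=(2/\sqrt3)/(15\pi^2)$ is admissible. Thus, for every $\mu>0$,

$$\frac{E_A}{3A}\ge\mu-gC_{\rm LT}\int_{\mathbb R^3}(\mu-\lambda|x|^\kappa)_+^{5/2}\,d^3x .$$

The integral is $\frac{5\pi^2}{64}\mu^4\lambda^{-3/2}$ for $\kappa=2$, and $\frac{64\pi}{693}\mu^{11/2}\lambda^{-3}$ for $\kappa=1$. Maximizing in $\mu$ gives

$$\boxed{e_g\ge\tfrac92\,g^{-1/3}\quad(SU_h(3)),\qquad e_g\ge4.09\,g^{-2/9}\quad(SU_\ell(3)).}\tag{18}$$

These exponents are exact. To see this, place $g$ quarks of each colour in one Gaussian orbital of width $t$. Match the second and third colours to the first, using $v\le|x_2-x_1|^\kappa+|x_3-x_1|^\kappa$.

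Ledoux and Zhu [12] proved that the mean $\kappa$-th power of the Wasserstein distance between a standard Gaussian sample of size $g$ in $\mathbb R^3$ and its law is $O(g^{-\kappa/3})$, for $1\le\kappa<3$. By the triangle inequality the same holds for two independent samples. Hence

$$e_g\le\min_t\Big(\frac9{4t^2}+{\rm const}\cdot t^\kappa g^{-\kappa/3}\Big)={\rm const}\cdot g^{-2\kappa/(3\kappa+6)},\tag{19}$$

which matches (18). Without the Pauli principle the energy per nucleon would therefore collapse to zero.

Binding also ends at a finite density. By the Li–Yau inequality [13], the kinetic energy per nucleon in a hard-walled box is at least the Fermi gas value, $\frac95(6\pi^2\rho/g)^{2/3}$.

### 5.2 The Size of the Nucleon

Let $\Psi$ be a ground state in a cube centred at the origin, with energy $E$. For $\beta\le1$ the contracted state $\Psi(x/\beta)$ still fits in the cube. Its energy is $\langle T\rangle/\beta^2+\beta^\kappa\langle V\rangle$, which must be smallest at $\beta=1$.

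It follows that $\kappa\langle V\rangle\le2\langle T\rangle$, or $\langle V\rangle\le2E/(\kappa+2)$. For a free nucleon the virial theorem makes this an equality. Therefore, for every $g$,

$$\boxed{\frac{\langle V\rangle/A}{\langle v\rangle_{\rm free}}\le\frac{E}{AE_1}.}\tag{20}$$

The left side compares a nucleon in matter with a free one. It is the ratio of mean square radii for $SU_h(3)$, and of mean flux-tube lengths for $SU_\ell(3)$. Whenever the matter is bound, this ratio is less than one.

## 6 Discussion

The attraction comes from the choice of partners. When several quarks of one colour share a region, the others can select the nearest, and this shortens the flux-tubes. At $g=1$ such sharing requires excited orbitals. Spin or isospin removes that cost.

The upper bounds on the energy apply to any potential that is no larger than (1) and has the same free nucleon. This includes the general flux-tube networks described in [1] and the harmonic chain model of [4, 7]. There is no conflict with the Monte Carlo results of [7], since variational energies are only upper bounds.

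The results change the purpose of extensions to the model. With physical quarks, $SU_h(3)$ binds by more than six times the empirical 16 MeV. Also, (9) and (17) require only spin, so they hold for neutron matter as well. A realistic version of the harmonic model therefore needs additional *repulsion*.

Equation (20) shows that two of the goals set in [1], binding and swelling, cannot be met at the same density by either potential. The swelling reported there was inferred from a variational parameter, whereas (20) concerns the triplets themselves.

Some questions remain open:

- whether either model binds at $g=1$,
- whether the true ground state is a liquid or a gas of finite nuclei,
- how large $B_4$ is for $SU_\ell(3)$, since (17) uses only two of the four internal states.

## 7 Conclusions

Both $SU(3)$ string-flip models have been proved to bind nuclear matter once the quarks carry spin or isospin. No one-gluon exchange is required. The Pauli principle makes the binding saturate, and the bound nucleons shrink. The absence of binding found in [1] does not carry over to quarks with their physical degrees of freedom.

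## Appendix A: Two-Nucleon Computations

Before the signs are chosen, $(u_1\pm u_2)/\sqrt2$ are independent standard Gaussians. The vectors $U_1$ and $\eta$ are the shorter and the longer of the two. Their directions are uniform, and are independent of each other and of the lengths $r=|U_1|$ and $m=|\eta|$. Hence $h$ depends only on

$$x=\tfrac34|U_1|^2,\qquad y=\tfrac34|U_2|^2.$$

Write $(r,m)=\chi(\sin\phi,\cos\phi)$. Then $\chi$ is the length of a standard Gaussian in $\mathbb R^6$, and $\phi$ is independent of it, with density $\frac{32}\pi\sin^2\phi\cos^2\phi$ on $[0,\pi/4]$. Elementary integration gives

$$\langle r^2\rangle,\langle m^2\rangle=3\mp\tfrac4\pi,\qquad\langle r^4\rangle,\langle m^4\rangle=15\mp\tfrac{32}\pi,\qquad\langle r^6\rangle,\langle m^6\rangle=105\mp\tfrac{272}\pi,$$

$$\langle r^2m^2\rangle=9,\qquad\langle r^4m^2\rangle,\langle r^2m^4\rangle=45\mp\tfrac{48}\pi,$$

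$$\sqrt\pi\,\big\langle m,\ m^3,\ m^5,\ r^2m,\ r^2m^3,\ r^4m\big\rangle=\tfrac72,\ \tfrac{71}4,\ \tfrac{957}8,\ \tfrac{27}4,\ \tfrac{321}8,\ \tfrac{165}8 .$$

Resolving $u_3$ along and across $\eta$ gives

$$2y=(m/\sqrt2-|\zeta_1|)^2+\zeta_2^2+\zeta_3^2,$$

where the $\zeta_i$ are standard Gaussians independent of $(r,m)$.

Let $L_j=L_j^{(1/2)}$, with squared norms $n_j=1,\frac32,\frac{15}8,\frac{35}{16}$ for $j=0,\dots,3$. Averaging over $\zeta_2,\zeta_3$ turns $L_l(y)$ into the Hermite polynomial $(-\frac12)^l\,{\rm He}_{2l}(m/\sqrt2-|\zeta_1|)/l!$. Averaging over $\zeta_1$ then gives, for $l=1,2,3$,

$$-\frac{m^2}4+\frac m{\sqrt\pi},\qquad\frac{m^4}{32}-\frac{m^3-2m}{4\sqrt\pi},\qquad-\frac{m^6}{384}+\frac{3m^5-20m^3+36m}{96\sqrt\pi}.$$

The other factors are

$$L_1(x)=\tfrac32-\tfrac34r^2,\qquad L_2(x)=\tfrac{15}8-\tfrac{15}8r^2+\tfrac9{32}r^4,$$

$$L_3(x)=\tfrac{35}{16}-\tfrac{105}{32}r^2+\tfrac{63}{64}r^4-\tfrac9{128}r^6.$$

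Table 2 lists the resulting coefficients $c_{jl}=\langle L_j(x)L_l(y)\rangle$.

**Table 2.** Laguerre coefficients of $h$.

| $jl$ | $c_{jl}$ | Value |
|---|---|---|
| 10 | $-3/4+3/\pi$ | $0.204930$ |
| 01 | $-3/4+5/(2\pi)$ | $0.045775$ |
| 20 | $15/32-3/(2\pi)$ | $-0.008715$ |
| 11 | $9/16-21/(16\pi)$ | $0.144718$ |
| 02 | $15/32-27/(16\pi)$ | $-0.068398$ |
| 30 | $-35/128+3/(4\pi)$ | $-0.034705$ |
| 21 | $-45/128+309/(256\pi)$ | $0.032647$ |
| 12 | $-45/128+171/(128\pi)$ | $0.073680$ |
| 03 | $-35/128+165/(256\pi)$ | $-0.068277$ |

The values quoted in §4.3 follow from orthogonality and the Laguerre addition formula:

$$\|h_k\|^2=\sum_{j+l=k}\frac{c_{jl}^2}{n_jn_l},\qquad(h,\mathcal L_k)=\sum_{j+l=k}c_{jl}.$$

Also, $\bar Q=\frac43(3-c_{10}-c_{01})=6-22/(3\pi)$.

## Appendix B: Four-Nucleon Computations

*The assignment constant.* Let $G_n$ be the mean of $\max_\pi\sum_i\mathcal N_{i\pi(i)}$ for an $n\times n$ Gaussian matrix. Let $\bar{\mathcal N}_j$ be the mean of column $j$ over rows $2,\dots,n$. Then

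$$\sum_i\mathcal N_{i\pi(i)}=\sum_j\bar{\mathcal N}_j+\big(\mathcal N_{1\pi(1)}-\bar{\mathcal N}_{\pi(1)}\big)+\sum_{i\ge2}\big(\mathcal N_{i\pi(i)}-\bar{\mathcal N}_{\pi(i)}\big).$$

Choose $\pi(1)$ to maximize the middle term. Its $n$ candidates are independent, have variance $n/(n-1)$, and are independent of the entries of the last sum. The optimum of the last sum therefore has mean $G_{n-1}$.

Thus $G_n\ge G_{n-1}+\sqrt{n/(n-1)}\,M_n$, where $M_n$ is the mean maximum of $n$ standard Gaussians. The known values $M_2=1/\sqrt\pi$, $M_3=3/(2\sqrt\pi)$, and $M_4=6\pi^{-3/2}\arctan\sqrt2$ give $G=G_4\ge3.0229$.

*The singular values.* The singular values of $X_1$ are those of a $3\times3$ Gaussian matrix. Their mean sum is known from work on rounding by polar decomposition [14], and is derived here for completeness.

Their ordered density is proportional to $\det[F_j(s_i)]$, where

$$F_0=e^{-s^2/2},\qquad F_1=(sF_0)',\qquad F_2=(s^3F_0)'.$$

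Multiply each $F_j$ by $1+\varepsilon s$. By de Bruijn's formula [15], the integral of the determinant is $\nu_0A_{12}-\nu_1A_{02}+\nu_2A_{01}$, where

$$\nu_j=\int_0^\infty F_j,\qquad A_{jl}=\iint{\rm sgn}(s'-s)F_j(s)F_l(s')\,ds\,ds'.$$

To the order required,

$$\nu_0=\sqrt{\pi/2}+\varepsilon,\quad\nu_1=-\varepsilon,\quad\nu_2=-2\varepsilon,\quad A_{12}=1+\tfrac32\sqrt\pi\,\varepsilon,\quad A_{01}=A_{02}=-1.$$

The logarithmic derivative at $\varepsilon=0$ is

$$N=2\sqrt{2/\pi}+\tfrac32\sqrt\pi=4.25445\ldots$$

## References

1. M. M. Boyce, *String Inspired QCD and $E_6$ Models*, Ph.D. thesis, Carleton University (1996), hep-ph/9609433.
2. F. Lenz *et al.*, Ann. Phys. **170**, 65 (1986).
3. P. J. S. Watson, Nucl. Phys. A **494**, 543 (1989).
4. C. J. Horowitz and J. Piekarewicz, Nucl. Phys. A **536**, 669 (1992).
5. W. M. Alberico, M. B. Barbaro, A. Magni, and M. Nardi, Nucl. Phys. A **552**, 495 (1993).
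6. S. Gardner, C. J. Horowitz, and J. Piekarewicz, nucl-th/9312022.
7. G. Toledo Sánchez and J. Piekarewicz, Phys. Rev. C **65**, 045208 (2002), nucl-th/0109017.
8. J. Vijande, A. Valcarce, and J.-M. Richard, Phys. Rev. D **85**, 014019 (2012).
9. C. Ay, J.-M. Richard, and J. H. Rubinstein, Phys. Lett. B **674**, 227 (2009).
10. E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).
11. L. Read and M. R. Schulz, *The sharp one-dimensional Lieb–Thirring inequality for the sum of eigenvalues*, arXiv:2609.10478.
12. M. Ledoux and J.-X. Zhu, *On optimal matching of Gaussian samples III*, arXiv:1911.07579, Theorem 1.
13. P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
14. A. S. Bandeira, C. Kennedy, and A. Singer, Math. Program. **160**, 433 (2016).
15. N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).
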